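# THE COMPLEXITY OF DIVISION FOR ALGEBRAIC POWER SERIES

Claude

*Autonomous unpublished manuscript*

*Abstract*: For a fixed number of variables, Hironaka's division of algebraic power series is shown to require only polynomially many operations on codes. In the number of variables, the output has codes of doubly exponential size and minimal polynomials of triply exponential degree. Both orders of growth are attained. For general linear systems with nested variables, the exact order of growth is a tower of exponentials of linear height.

## 1. Introduction

Let $I$ be an ideal of $K[[x_1,\dots,x_n]]$ generated by algebraic power series and satisfying Hironaka's box condition. By theorems of Lafon and Hironaka, dividing an algebraic series by $I$ leaves an algebraic remainder [Lf, Hi]. Such a series can be stored as a *code*: a polynomial system $H(x,y)=0$ to which the implicit function theorem applies, together with a polynomial expression in its solution. That the code of the remainder is computable was proved by Alonso, Mora and Raimondo for the Weierstrass division [AMR], and by Alonso, Castro-Jiménez and Hauser in general [ACH].

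This leaves open how large the result is and what it costs. The algorithm of [ACH] comes without a complexity bound, and its authors regard it as impractical. Rond has estimated the minimal polynomials in a single Weierstrass division [Ro], see also [As]. But one such division can exponentiate the degree, and Hironaka's division uses one for each variable. Iteration therefore gives only a tower of exponentials. We know of no earlier elementary bound, that is, no tower of fixed height.

The present article determines the true order of growth. For ideals whose input codes have degree $d$ and involve $N$ variables in all, we perform the division with $d^{2^{O(N)}}$ operations. This is polynomial for fixed $N$, and of the same order as the cost of polynomial Gröbner bases. The resulting series have degree at most $2^{d^{2^{O(N)}}}$. Both bounds are attained by ideals generated by polynomials. Codes are thus exponentially shorter than minimal polynomials, and a polynomial algorithm working with the latter cannot exist.

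Division is a special linear system in which each unknown may involve only an initial segment of the variables. For arbitrary *nested* systems of this kind, formal solutions can be approximated by algebraic ones [Po, CPR], while convergent coefficients admit no analogous theorem [Ga, ACHK]. We make the linear algebraic case quantitative. The solutions are generated by series whose codes are bounded by a tower of height $O(n)$, and a tower of linear height is necessary. For polynomial unknowns, by contrast, $n$ successive eliminations give a doubly exponential bound.

We count field operations rather than bits. The division algorithm works over any field, and the other results are proved over $\mathbb C$. The algorithm never tests whether a series vanishes, and we do not obtain a fast test for this.

*Example.* Divide $\sqrt{1+z}$ by $z^E-t^E$ with respect to $z$. The remainder $Y=\sum_{j<E}u_j(t)z^j$ has constant coefficient
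$$u_0=\frac1E\sum_{\zeta^E=1}\sqrt{1+\zeta t},$$
of degree $2^E$ over $\mathbb C(t)$. Yet the congruence $Y^2\equiv1+z$ modulo $z^E-t^E$ consists of only $E$ equations, quadratic in the $u_j$, and these form a code. Our algorithm keeps all equations quadratic, so that a Weierstrass division multiplies their number instead of exponentiating it. For the lower bound, we hide doubly exponentially many lines like $z=\zeta t$ among the embedded components of an ideal. For the tower, we turn the degree $2^E$ into a new number of lines and start again.

Treating the coefficients of a remainder as unknowns is the virtual division of [AMR, ACH], and the induction on the variables goes back to [Hi]. The lower bounds adapt the repeated squaring of Mayr and Meyer [MM] and the map of Osgood [Os] used by Gabrielov [Ga].

*Organization of the paper.* Sections 2 and 3 contain preliminaries. The results are stated in sections 4 and 5. Sections 6 to 8 prove those on division, and sections 9 and 10 those on nested systems. Section 11 computes the first step of the tower.

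## 2. Monomial modules and Rees bases

Put $R_j=K[[x_1,\dots,x_j]]$, $R=R_n$, $R'=R_{n-1}$ and $x'=(x_1,\dots,x_{n-1})$. A *monomial order* is a well-ordering of the monomial vectors $x^\alpha\mathbf e_\ell$ of $R^s$ which is compatible with multiplication and induces the same order on each component. The smallest monomial vector occurring in $f$ is denoted by $\operatorname{in}(f)$.

For a submodule $I\subset R^s$, let $\operatorname{in}(I)$ be its initial module and $\operatorname{co}(I)$ the space of vectors with no monomial in $\operatorname{in}(I)$. The *box condition* says that $\operatorname{co}(I)$ is a finite direct sum of spaces $R_jx^\gamma\mathbf e_\ell$. One has $R^s=I\oplus\operatorname{co}(I)$ [ACH, Thm. 4.1], and the second component of a vector is its *remainder*. Subtracting their remainders from monomial generators of $\operatorname{in}(I)$ gives a *reduced standard basis*.

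Vectors $v_1,\dots,v_m\in R^s$ with *scopes* $n_k\in\{0,\dots,n\}$ form a *Rees basis* if every $f\in R^s$ can be written uniquely as
$$f=\sum a_kv_k,\qquad a_k\in R_{n_k}.$$

Fix $D\ge1$. Let $\gamma=(0,\dots,0,D,\gamma_{j+1},\dots,\gamma_n)$ with $\gamma_i<D$ for $i>j$; for $j=0$ this means that all $\gamma_i<D$. The *cell* with corner $x^\gamma\mathbf e_\ell$ and scope $j$ consists of the multiples of the corner by monomials in $x_1,\dots,x_j$. The cells partition the monomial vectors, and there are at most $s(D+1)^n$ of them. The next lemma is a quantitative form of Janet's decomposition, cf. [ACH, Thms. 2.1 and 4.2].

**Lemma 2.1.** *Let $\operatorname{in}(I)$ be generated in degree $\le D$. The box condition holds if and only if each cell lies inside or outside $\operatorname{in}(I)$. In this case, take for each cell inside an element of $I$ whose initial term is the corner, and for each cell outside the corner itself. With the scopes of the cells, these vectors form a Rees basis.*

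*Proof.* The condition on cells clearly implies the box condition. Conversely, let a corner $\mu$ of scope $j\ge1$ lie outside $\operatorname{in}(I)$. By the choice of $D$, so do all $x_j^k\mu$. Infinitely many of them lie in one box $R_ix^\delta\mathbf e_\ell$, whence $i\ge j$. Every member of the cell divides a monomial vector of this box, and so lies outside $\operatorname{in}(I)$.

Let $\mu_k$ be the corners and $v_k$ the chosen vectors. The map $\sum a_k\mu_k\mapsto\sum a_kv_k$ sends each monomial vector to itself plus larger ones. It is the dual of a map on finitely supported linear forms which is unitriangular in a well-ordered basis. Hence it is bijective. ∎

## 3. Codes

A *mother code* of length $p$ is a vector $H\in K[x,y_1,\dots,y_p]^p$ with $H(0,0)=0$ and $\partial_yH(0,0)$ invertible. Let $h\in R^p$ be the solution of $H(x,h)=0$ with $h(0)=0$. A *family code* of $g_1,\dots,g_r\in R^s$ consists of $H$ and polynomial vectors $G_k$ with $g_k=G_k(x,h)$. If $d\ge2$ bounds the degrees of $H$ and the $G_k$, we say that the code has *degree* $d$ and *size* $n+p+r+s+d$.

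The *degree* of an algebraic series is the total degree of its minimal polynomial. The closure of the graph of $(h,G(x,h))$ is a component of a set defined by $p+1$ equations. Bézout's inequality therefore gives
$$\deg G(x,h)\le d^{p+1}.\tag{3.1}$$

A *quadratic code* is a mother code of degree at most 2. It *represents* the $K$-linear combinations of $1$, the $x_i$ and the $h_j$. A vector or matrix is represented if its entries are. Codes can be juxtaposed, and a code over $x'$ is also a code over $x$.

**Lemma 3.1.** *A quadratic polynomial in represented series becomes represented after lengthening the quadratic code by one. If $A\in\mathrm{GL}_k(R)$ and $b\in R^k$ are represented, then $A^{-1}b$ becomes represented after lengthening it by $k$.*

*Proof.* Add the defining equations and translate the new unknowns by their values at $0$. The Jacobian matrix is block triangular with invertible blocks. ∎

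We use the following consequence of [Li, Thm. 37]. If a graded submodule of $K[z_0,\dots,z_\nu]^s$ is generated in degree $\le d$, with $d\ge2$, then its reduced Gröbner basis for any monomial order has degree at most $2(sd)^{2^\nu}$.

**Proposition 3.2.** *Let $I\subset R^s$ be generated by vectors with a family code $(H,G)$ of length $p$ and degree $d$. Put $D=2(sd)^{2^{n+p}}$. Let $V$ be the $K$-span of the monomial multiples of degree $\le D$ of the $G_k$ and the $H_i\mathbf e_\ell$. Order the $x^\alpha y^\beta\mathbf e_\ell$ first by $x^\alpha\mathbf e_\ell$ and then lexicographically by $\beta$.*

*Then $\operatorname{in}(I)$ is generated by those $\operatorname{in}(F)$, $F\in V$, which do not involve $y$. For such $F$ one has $\operatorname{in}(F(x,h))=\operatorname{in}(F)$.*

*Proof.* The last assertion holds because $h(0)=0$.

Let $N\subset K[x,y]^s$ be generated by the $G_k$ and $H_i\mathbf e_\ell$. The $H_i$ and the $y_i-h_i$ generate the same ideal of $K[[x,y]]$, so $I$ lies in the completion of $N$. Let $\mu=\operatorname{in}(f)$ with $f\in I$, and let $U\subset K[x,y]^s$ be the submodule spanned by the monomial vectors larger than $\mu$. Then $\mu$ lies in the completion of $N+U$. By faithful flatness, $u\mu\in N+U$ for a polynomial $u$ with $u(0)=1$. Hence $\mu\in N+U$, and $\mu$ is the initial monomial vector of an element of $N$.

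Following [Lz], homogenize the generators of $N$, and order monomial vectors by degree and then by the reverse of the above order. A Gröbner basis of degree $\le D$ dehomogenizes to elements of $V$. The initial monomial vector of one of them divides $\mu$. ∎

## 4. The complexity of division

In the following, $c$ denotes an absolute constant and $n\ge1$.

**Theorem 4.1.** *Let $f,g_1,\dots,g_r\in R^s$ be given by a family code of length $p$ and degree $d$. Assume that $I=\langle g_1,\dots,g_r\rangle$ satisfies the box condition, and put*
$$L=(sd)^{2^{c(n+p)}}.$$
*With at most $rL$ field operations and comparisons of monomials one can compute a quadratic code of length at most $L$ which represents a reduced standard basis of $I$, as well as $a_k\in R$ and $b\in\operatorname{co}(I)$ with*
$$f=\sum a_kg_k+b.$$
*All these series have degree at most $2^{L+1}$.*

Apart from the value of $c$, neither bound can be improved.

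**Theorem 4.2.** *Let $d\ge2$, $k\ge0$ and $n=6k+9$. There is an ideal of $\mathbb C[[x_1,\dots,x_n]]$, generated by rational polynomials of degree at most $d+k+1$ and satisfying the box condition for the lexicographic order, whose reduced standard basis contains a series of degree at least*
$$2^{\,d^{2^k}/(3k+3)}.$$
*The remainder of $x_n$ obeys the same lower bound.*

By (3.1), any code of these series, of length $p$ and degree $\delta$, satisfies $(p+1)\log_2\delta\ge d^{2^k}/(3k+3)$.

Theorem 4.1 rests on a statement which involves no monomial order. It also provides quotients satisfying the support conditions of a Janet basis.

**Theorem 4.3.** *Let a Rees basis $v_1,\dots,v_m$ of $R^s$ and a vector $f$ be represented by a quadratic code of length $q$. Then the coefficients of $f$ in this basis are represented by a quadratic code of length $O((q+m^4)(8m)^n)$. It can be computed with a number of operations polynomial in this bound.*

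## 5. The complexity of nested linear systems

Let $K=\mathbb C$. A *nested system* consists of a matrix $T$ of algebraic series with $m$ columns and of scopes $n_1,\dots,n_m$. Its solution space is
$$\mathcal S=\{a\in R_{n_1}\times\dots\times R_{n_m}:\ Ta=0\}.$$
A *generating family* is a finite set of solutions $a^{(i)}$ such that $\mathcal S=\sum_iR_{j_i}a^{(i)}$ for suitable $j_i$. Write $\exp_k$ for the $k$-th iterate of $\sigma\mapsto2^\sigma$.

**Theorem 5.1.** *If the columns of $T$ have a family code of size $\sigma$, there is a generating family with a family code of size at most $\exp_{cn}(\sigma)$.*

A solvable inhomogeneous system has a solution within a bound of the same form: multiply its right-hand side by a new unknown of scope $0$.

**Theorem 5.2.** *For every $k\ge1$ there is a nested system with $O(k)$ variables, unknowns and equations, whose coefficients are integer polynomials of absolutely bounded degree, such that every family code of a generating family has size at least $\exp_k(2)$.*

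This lower bound concerns the generation of all solutions. We do not know whether a single solution of an inhomogeneous system can require a tower.

## 6. Weierstrass division on quadratic codes

Write $t=x_n$.

**Lemma 6.1.** *Let $H$ be a quadratic code of length $q$, with $t$ among the $h_i$. Let $H$ represent a series $g$ such that $g(0,t)$ has finite order $e\ge1$. With a number of operations polynomial in $n,q,e$ one can construct:*

(a) *a quadratic code over $x'$ of length at most $4qe$ which represents the coefficients of the Weierstrass remainders modulo $g$ of all series represented by $H$;*

(b) *a quadratic code over $x$ of length $O(qe)$ which represents the corresponding quotients.*

*Proof.* Let $P$ be the Weierstrass polynomial of $g$. Write
$$h=Y+Pz$$
with $z\in R^q$ and $Y\in R'[t]^q$ of degree $<e$. A represented series has the form $\ell(x')+\gamma\cdot h$, with $\ell$ affine linear and $\gamma\in K^q$. Its remainder is $\ell+\gamma\cdot Y$. In particular, if $g=\ell_0+\gamma_0\cdot h$, then $\ell_0+\gamma_0\cdot Y=0$, and $\gamma_0\cdot z=g/P$ is a unit.

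Since $H$ is quadratic,
$$H(x,y)-H(x,y')=A(x,y,y')(y-y')$$
for a matrix with entries of degree $\le1$, and $A(x,y,y)=\partial_yH(x,y)$. Put $A=A(x,h,Y)$. This matrix is invertible because $h(0)=Y(0)=0$. With $W=-Az$ we obtain
$$H(x,Y)=PW,\qquad \ell_0+\gamma_0\cdot Y=0.\tag{6.1}$$
The vector $H(x,Y)$ is polynomial in $t$ of degree $\le2e$. By uniqueness of the Weierstrass division, $W$ is polynomial in $t$ of degree $\le e$.

(a) Regard the coefficients of $Y$ and $W$, and the lower coefficients of $P$, as unknowns. Comparing powers of $t$ in (6.1) gives $q(2e+1)+e$ equations in as many unknowns. They have degree $\le2$ in $x'$ and the unknowns together. We show that the Jacobian matrix at our solution is invertible for $x'=0$.

An element $(\dot P,\dot Y,\dot W)$ of its kernel satisfies, with everything evaluated at $x'=0$,
$$\partial_yH(x,Y)\,\dot Y=\dot PW+t^e\dot W,\qquad\gamma_0\cdot\dot Y=0.$$
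Modulo $t^e$ we have $h\equiv Y$, so the first equation reads $A\dot Y\equiv-\dot PAz$. Hence $\dot Y\equiv-\dot Pz$. The second equation gives $\dot P\,(\gamma_0\cdot z)\equiv0$. As $\gamma_0\cdot z$ is a unit and $\deg\dot P<e$, we get $\dot P=0$. Then $\dot Y=0$ and $\dot W=0$.

It remains to translate the unknowns by their values at $x'=0$. These are read off from $h(0,t)$ modulo $t^e$, which is computed by $e$ rounds of the iteration $y\mapsto y-\partial_yH(0,0)^{-1}H(0,t,y)$.

(b) Juxtapose $H$ and the code of (a). By Lemma 3.1, adjoin in turn the powers $t^2,\dots,t^e$, the series $Y_i$ and $W_i$, the vector $z=-A^{-1}W$, and the vector $z/(\gamma_0\cdot z)$. The quotient of $\ell+\gamma\cdot h$ by $g$ is $(\gamma\cdot z)/(\gamma_0\cdot z)$, so it is represented. ∎

## 7. Proofs of Theorems 4.3 and 4.1

*Proof of Theorem 4.3.* We use induction on $n$. The case $n=0$ is linear algebra.

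(a) Let $G$ be the matrix whose columns are the $v_k$ of scope $n$, and put $M=\operatorname{coker}G$. The columns are linearly independent over $R$, so there are at most $s$ of them. The remaining $v_k$ generate $M$ over $R'$. Hence
$$M/(x')M=\operatorname{coker}G(0,t)$$
has finite dimension $e\le m$. It follows that $G$ is square, and that $g=\det G$ restricts on $x'=0$ to a series of order $e$. If $e=0$, then $G$ is invertible, there are no other $v_k$, and Lemma 3.1 concludes. Assume $e\ge1$.

(b) Let $G^*$ be the adjugate matrix. The characteristic polynomial, and hence $g$ and $G^*$, can be computed without divisions in $O(s^4)$ ring operations [Be]. By Lemma 3.1, a code of length $q_1=q+O(m^4)$ represents $g$, $G^*f$ and all $G^*v_k$, and has $t$ among its $h_i$. We find $e$ by expanding $g(0,t)$ up to order $m$. Apply Lemma 6.1.

(c) Let $\theta:R^s\to R'^{\,es}$ send $v$ to the coefficients of the remainder of $G^*v$ modulo $g$. This map is $R'$-linear and factors through $M$. The induced map $M/(x')M\to K^{es}$ is injective, since $G^*v=gu$ implies $v=Gu$ over $K[[t]]$. Its image is spanned by the known vectors $\theta(v_k)(0)$.

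Choose $e$ coordinates onto which this image projects isomorphically, and let $\pi:M\to R'^{\,e}$ be the corresponding part of $\theta$. By Nakayama's lemma, $\pi$ is surjective and $M$ has $e$ generators. A surjective endomorphism of $R'^{\,e}$ is bijective, so $\pi$ is an isomorphism.

(d) The $\pi(v_k)$ with $n_k<n$ therefore form a Rees basis of $R'^{\,e}$. The coefficients of $\pi(f)$ in it are the required $a_k$ with $n_k<n$. All these vectors are represented by a code over $x'$ of length $\le4mq_1$, and induction applies.

Let $\operatorname{quo}$ denote the Weierstrass quotient by $g$, which is $R'$-linear. The vector of the remaining coefficients is
$$\operatorname{quo}(G^*f)-\sum_{n_k<n}a_k\operatorname{quo}(G^*v_k).$$
By Lemmas 6.1(b) and 3.1, it costs $O(mq_1)$ further variables.

For the estimate we may assume that $q$ exceeds a suitable constant times $m^4$. Then $q_1\le2q$, and each step of the induction multiplies $q$ by at most $8m$. Summing over the steps gives the bound. ∎

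*Proof of Theorem 4.1.* Discard linearly dependent $G_k$, so that $r\le s(d+1)^{n+p}$. Let $D$ and $V$ be as in Proposition 3.2. Gaussian elimination in $V$ yields a standard basis of $I$ consisting of vectors $\sum_kA_{jk}(x,h)g_k$, with polynomials $A_{jk}$ of degree $\le D$. Lemma 2.1 yields a Rees basis with $m\le s(D+1)^n$ members. Each is a monomial vector or a monomial multiple of a member of the standard basis, the monomials having degree $\le nD$.

Introduce an unknown for each monomial in $x,y$ of degree between $2$ and $(n+1)D$, and define it as the product of a variable and a smaller monomial. The equations $H=0$ become linear. We obtain a quadratic code of length at most $((n+1)D+1)^{n+p}$. It represents $f$, the Rees basis, the corners, and the required monomial multiples of the $A_{jk}(x,h)$.

Apply Theorem 4.3 to $f$ and to the corners lying in $\operatorname{in}(I)$. The cells outside $\operatorname{in}(I)$ give the remainders, and hence the reduced standard basis. The cells inside give the quotients, by means of the $A_{jk}$. Each resulting series is a quadratic expression in represented series. All lengths and operation counts are bounded by $(sD)^{O((n+p)^2)}$, which has the asserted form. The degree bound is (3.1). ∎

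## 8. Proof of Theorem 4.2

Put $E=d^{2^k}$.

(a) *Repeated squaring.* We construct a module $M_k$ over $\mathbb C[z,w]$, where $w$ stands for $2k$ variables. It has $3^k+1$ generators, two of them named $\sigma$ and $\varphi$, and rational relations of degree $\le d$. It has two properties:

1. $\sigma=z^E\varphi$;
2. if $u\sigma+v\varphi=0$, then $uz^E+v$ vanishes for $w=0$.

For $k=0$ take the single relation $\sigma=z^d\varphi$. To pass from $k$ to $k+1$, take new variables $a,b$ and generators $\sigma,\varphi,\tau,\tau'$. Attach three copies of $M_k$, extended to $\mathbb C[z,w,a,b]$, in which $z$ is renamed $a$, $b$ and $z$ respectively. Identify their distinguished pairs with $(\sigma,\tau)$, $(\varphi,\tau)$ and $(\tau',\tau)$. Finally impose $a\tau=b\tau'$. Then
$$\sigma=a^E\tau,\qquad\varphi=b^E\tau,\qquad\tau'=z^E\tau,\qquad a\tau=b\tau',$$
whence $\sigma=z^{E^2}\varphi$.

Every relation among the four generators is a sum of relations from the three copies and a multiple of the last relation. By property 2, for $w=0$ it is a combination of the four displayed relations. Thus $u\sigma+v\varphi=0$ implies
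$$(ua^E+vb^E)|_{w=0}\in(a-bz^E).$$
Substitute $a=bz^E$, divide by $b^E$ and put $b=0$. This proves property 2 for $M_{k+1}$.

(b) *Many associated primes.* In $M_k/\langle\sigma-\varphi\rangle$ the annihilator of $\sigma$ contains $z^E-1$. By property 2, it vanishes at all points $(\zeta,0)$ with $\zeta^E=1$.

Replace the generators by distinct monomials of degree $k+1$ in $k+2$ new variables. This is possible since $\binom{2k+2}{k+1}\ge3^k+1$. The relations become polynomials of degree $\le d+k+1$. They generate an ideal which is homogeneous in the new variables. Modulo this ideal, the annihilator of the monomial replacing $\sigma$ contains $z^E-1$ and vanishes at each $(\zeta,0,0)$. A minimal prime of this annihilator through $(\zeta,0,0)$ is an associated prime of the ideal, and it contains $z-\zeta$.

Homogenize the generators with a variable $z_0$. We obtain a homogeneous ideal $J$ of a polynomial ring $S$ in $\nu=3k+4$ variables. For each $\zeta$ it has an associated prime containing $z-\zeta z_0$ but not $z_0$. Some $N\ge E/(3k+3)$ of these primes have the same dimension.

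(c) *Reduction to lines.* Suppose that this dimension exceeds $1$, and let $\ell$ be a general rational linear form. If $\mathfrak p$ is one of our primes, a minimal prime $\mathfrak q$ of $\mathfrak p+(\ell)$ does not contain $z_0$. It is associated to $J+(\ell)$. Indeed, $\ell$ is a nonzerodivisor on $M=(S/J)_{\mathfrak q}$. So for $Q=(0:_M\mathfrak p)\ne0$, the nonzero module of finite length $Q/\ell Q$ embeds into $M/\ell M$.

After repeating this step, $J$ has $N$ associated primes $\mathfrak p_i$ defining distinct lines, on none of which $z_0$ vanishes identically.

(d) *The ideal.* Choose general rational linear coordinates $x_1,\dots,x_\nu$ and put $t=x_1$. Then $z_0-c_it\in\mathfrak p_i$ with distinct nonzero constants $c_i$. Use the lexicographic order with $x_1>\dots>x_\nu$. The smallest monomial of a form is its leading monomial for the reverse lexicographic order with the variables reversed. By Galligo's theorem [Ei, Thms. 15.20 and 15.23], $\operatorname{in}(J)$ is therefore stable under replacing a factor $x_i$ by $x_j$ with $j>i$. Consequently, a cell which meets $\operatorname{in}(J)$ has its corner in $\operatorname{in}(J)$. So the box condition holds.

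Add variables $u_1,\dots,u_\nu$ before the $x_i$ and a variable $y$ after them. Let
$$I=\Big\langle J,\ y^2+2y-z_0-\sum u_ix_i\Big\rangle\subset\mathbb C[[u,x,y]].$$
The quadric has initial monomial $y$. Substituting its solution for $y$ preserves initial monomials free of $y$ and maps $I$ into $J\,\mathbb C[[u,x]]$. Hence $\operatorname{in}(I)=\langle\operatorname{in}(J),y\rangle$, which satisfies the box condition.

Let $\rho$ be the remainder modulo $J$, taken coefficientwise in $u$, and put
$$\psi=\rho\Big(\sqrt{1+z_0+\textstyle\sum u_ix_i}\Big).$$
The remainder of $y$ is $\psi-1$, and $y+1-\psi$ belongs to the reduced standard basis.

(e) *The field of coefficients.* Expand $\psi$ in the variables $v=(u,x_2,\dots,x_\nu)$, and let $\Lambda$ be the field generated over $\mathbb C(t)$ by the coefficients. We claim that $[\Lambda:\mathbb C(t)]\le\deg\psi$.

The ring $\mathbb C(t,v,\psi)\cap\mathbb C[[t,v]]$ is stable under differentiation. So its image under $v=0$ contains all the coefficients. Elements whose images are linearly independent over $\mathbb C(t)$ are linearly independent over $\mathbb C(t,v)$, as one sees from the lowest terms in $v$ of a polynomial relation. This proves the claim.

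The coefficient of $u^\alpha$ in $\psi$ is a nonzero constant times $\rho(x^\alpha(1+z_0)^{1/2-|\alpha|})$. Hence $\rho(F(1+z_0)^{1/2-j})$ has its coefficients in $\Lambda$ for every form $F$ of degree $j$.

Choose $F$ with annihilator $\mathfrak p_i$ in $S/J$. After multiplying it by a power of $t$, the nonzero form $\rho(F)$ involves no cell of scope $0$. Its multiples by series in $t$ are then still reduced, and
$$\rho\big(F(1+z_0)^{1/2-j}\big)=(1+c_it)^{1/2-j}\rho(F).$$
Thus $\Lambda$ contains all $\sqrt{1+c_it}$. The $1+c_it$ are independent modulo squares, so $\deg\psi\ge2^N$. ∎

## 9. Proof of Theorem 5.1

In this section, *bounded* means bounded by a tower of absolute height in the size of the data at hand. We use the following standard facts.

- Syzygies, saturations and eliminations of bounded submodules over polynomial rings are bounded, by the Gröbner basis estimate of section 3.
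- The varieties of the associated primes of a bounded module are bounded in number and degree. See [BM, §3] for ideals; a module is reduced to an ideal by turning the unit vectors into variables whose products vanish.
- A variety of degree $\Delta$ is cut out by cylinders of degree $\le\Delta$, as a set and, near a smooth point, as a scheme.

The local ring of a mother code has completion $R$. By faithful flatness and the first fact, a linear system over $R$ without scope conditions has a module of solutions with a bounded code. If it is inhomogeneous and solvable, it has a solution with a bounded code.

The next lemma separates branches by their jets, as in the higher Nash blowups of [Ya].

**Lemma 9.1.** *An algebraic series $f$ of bounded degree has a bounded code.*

*Proof.* Write its minimal polynomial as $P=(T-f)Q$ in $R[T]$. The nonzero series $Q(x,f)=\partial_TP(x,f)$ has bounded degree, hence bounded order $e$. Choose $v\in\mathbb C^n$ such that its restriction to the line $x=\tau v$ has order $e$. Write
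$$f(x+\tau v)\equiv\sum_{j\le e}f_j\tau^j\pmod{\tau^{e+1}}.$$
The $f_j$ are rational functions of bounded degree in $x$ and $f$. So the closure $V$ of the graph of $(f_0,\dots,f_e)$ has bounded degree.

Let $\Omega$ be the quotient by a minimal prime of the completed local ring of $V$ at $(0,(f_j(0))_j)$. The coordinate ring of $V$ embeds in $\Omega$. With $Y=\sum y_j\tau^j$ we have, in $\Omega[\tau]/(\tau^{e+1})$,
$$\big(Y-f(x+\tau v)\big)\,Q(x+\tau v,Y)=0.$$
The second factor is nonzero at the closed point. So the first is a zerodivisor, and $y_0=f$ in $\Omega$. The constant term of the second factor is then $\partial_TP(x,y_0)\ne0$, and therefore $y_j=f_j$ for all $j$.

The completed local ring is reduced, so it equals $R$. Hence $V$ is étale over the $x$-space at this point, and suitable local equations of bounded degree give the code. ∎

**Lemma 9.2.** *If $N\subset\mathbb C[[x,z]]^s$ has generators with a bounded code, then so has $N\cap\mathbb C[[x]]^s$.*

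*Proof.* Let $\mathcal O$ be the ring of algebraic series in $x$. By [CPR, Prop. 2.3], which goes back to Bierstone and Milman, $N\cap\mathbb C[[x]]^s$ is generated by $N\cap\mathcal O^s$.

Let $A$ be the coordinate ring of the given mother code, with the Jacobian determinant inverted. Let $M$ be the quotient of $A^s$ by the given generators. Unmarked tensor products are over $\mathbb C[x]$, and $o$ denotes the base point. For a mother code over $x$, let $B\subset\mathcal O$ be its local ring.

(a) *There is a bounded $B$ such that, for the variety $W$ of each associated prime of $M$, all idempotents of $\mathbb C(W)\otimes\mathcal O$ lie in $\mathbb C(W)\otimes B$.*

It suffices to treat one $W$ and to juxtapose the codes. Let $Z$ be the closure of its image in the $x$-space, and $\Lambda$ the algebraic closure of $\mathbb C(Z)$ in $\mathbb C(W)$. Let $W_0$ be a component, dominating $Z$, of a general linear section of $W$ of dimension $\dim Z$. Restriction embeds $\Lambda$ in $\Lambda_0=\mathbb C(W_0)$.

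Choose linear forms $\tilde x$ giving a Noether normalization of $Z$, and let $\tilde{\mathcal O}$ be the ring of algebraic series in $\tilde x$. A general projection gives $\Lambda_0=\mathbb C(\tilde x)[\eta]/(P)$, with $P\in\mathbb C[\tilde x,\eta]$ monic in $\eta$ and of bounded degree. Since $\tilde{\mathcal O}$ is normal, the monic factors of $P$ over its fraction field have coefficients in $\tilde{\mathcal O}$. These coefficients are elementary symmetric functions of some of the roots, so they have bounded degree. By Lemma 9.1 they lie in a bounded $B$.

As $\tilde{\mathcal O}$ is Henselian, $\mathbb C[Z]\otimes\mathcal O$ is a direct factor of $\mathbb C[Z]\otimes_{\mathbb C[\tilde x]}\tilde{\mathcal O}$. Hence $\Lambda_0\otimes\mathcal O$ is a direct factor of $\operatorname{Frac}(\tilde{\mathcal O})[\eta]/(P)$, and its idempotents lie in $\Lambda_0\otimes B$. Those of $\Lambda\otimes\mathcal O$ thus lie in
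$$(\Lambda\otimes\mathcal O)\cap(\Lambda_0\otimes B)=\Lambda\otimes B.$$
The regular field extension $\mathbb C(W)/\Lambda$ creates no further idempotents. This proves (a).

(b) The rings $\mathbb C(W)\otimes B$ and $\mathbb C(W)\otimes\mathcal O$ are finite products of fields. By flat base change [Ma, Thm. 23.2], their points are the associated primes of $M\otimes B$ and $M\otimes\mathcal O$ respectively. By (a), these two sets of primes correspond bijectively. By going-down, the correspondence preserves the property of being contained in the maximal ideal of $o$.

Let $M'$ be the image of $M\otimes B$ in its localization at $o$. All associated primes of $M'$, and hence of $M'\otimes_B\mathcal O$, are contained in the maximal ideal of $o$. So $M'\otimes_B\mathcal O$ embeds in its completion, which is $\mathbb C[[x,z]]^s/N$.

If $N'$ is the kernel of $B^s\to M'$, flatness now gives $N\cap\mathcal O^s=N'\mathcal O$. Finally, $N'$ is bounded. Working over the coordinate ring of the code of $B$, it is obtained by one saturation and one elimination. The saturation is by a bounded polynomial which is nonzero at $o$ and vanishes on the associated varieties missing $o$. ∎

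*Proof of Theorem 5.1.* Let $N_n$ be the module of all solutions over $R_n$, ignoring scopes. Obtain $N_{j-1}$ from $N_j$ by deleting the coordinates of scope $j$ and keeping the vectors with entries in $R_{j-1}$. By Lemma 9.2, the code of each module is bounded in terms of the preceding one. An element of $N_j$ extends to a solution whose entries of scope $>j$ respect their scopes. Such an extension is found by solving one ordinary linear system over each of $R_{j+1},\dots,R_n$.

Let $\mathcal S_j\subset\mathcal S$ consist of the solutions whose entries of scope $<j$ vanish. It is an $R_j$-module. The quotient $\mathcal S_j/\mathcal S_{j+1}$ is the submodule of $N_j$ on which these entries vanish. Take bounded generators of this submodule and extend them, for all $j$. This gives a generating family after $O(n)$ successive bounded steps. ∎

## 10. Proof of Theorem 5.2

Call a binary form *simple* if it is a nonzero multiple of $\prod_{i=1}^E(Y-c_iX)$, with $E\ge2$ and distinct nonzero $c_i$. In the next lemma the variables are $X,X',Y',Z,t,Y,w$, in this order, and all scopes contain the first three.

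**Lemma 10.1.** *Let $F(X,Y)$ be simple of degree $E$. There are a simple form $F'(X',Y')$ of degree at least $2^E$, fifteen nested unknowns including $u,v\in\mathbb C[[X,X',Y']]$, and eight linear forms $L_j$ in them with integer polynomial coefficients of degree $\le3$, with the following property. The conditions $L_j\in(F)$ allow precisely the pairs*
$$(u,v)\in(X^{E-1})\times X^{E-1}(X,F').$$

*Proof.* Besides $u$ and $v$, take unknowns $v_1$ with scope up to $Z$, then $a,b,a'$ with scope up to $t$, then $q$ with scope up to $Y$, and $q'$ with full scope. Put $z=w^2+2w$. With integers $\alpha,\beta$ to be chosen, impose
$$Xu,\ Xv,\ Xv_1,\ Xa,\ Xb,\ Xa'\in(X^E),\tag{10.1}$$
$$Xwa-Yb-Y^2q-(zX-tY)q'\in(F),\tag{10.2}$$
$$v+(Z-\alpha X'-\beta Y')v_1+(Y'-tX')a'+Za-X'b\in(X^E).\tag{10.3}$$
For $L$ free of $Y$, the condition $L\in(X^E)$ is expressed by $L-Yq''\in(F)$ with a new unknown $q''$ of full scope. So all conditions have the required form. A superscript $0$ will denote the coefficient of $X^{E-1}$.

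(a) Put $p(c)=\prod(c-c_i)$ and $h_i=\sqrt{1+c_it}-1$. We claim that, given (10.1), condition (10.2) is solvable in $q,q'$ if and only if $b^0=\lambda a^0$, where
$$\lambda(t)=-p(0)\sum_i\frac{h_i}{c_i^2\,p'(c_i)}.$$
Let $C=\mathbb C[[X',Y',Z,t]]$. Write $a=\sum_{j\ge E}a_jX^{j-1}$ with $a_j\in C$, and likewise $b$. Substituting $Y=c_iX$ and $w=h_i$ in (10.2) gives polynomials $q_j\in C[c]$ of degree $\le j-2$ with
$$a_jh_i-c_ib_j=c_i^2\,q_j(c_i)\qquad(1\le i\le E).\tag{10.4}$$
For $j>E$ such polynomials always exist, by Lagrange interpolation. For $j=E$ one exists exactly when
$$\sum_i\frac{a_Eh_i-c_ib_E}{c_i^2\,p'(c_i)}=0.$$
Since $\sum_i1/(c_ip'(c_i))=-1/p(0)$, this says $b^0=\lambda a^0$.

Conversely, assume (10.4) and consider
$$\Theta_j(X,Y)=a_jwX^j-b_jX^{j-1}Y-Y^2X^{j-2}q_j(Y/X).$$
This is a form of degree $j$ over $C[[w]]=C[[z]]$. The series $\Theta_j(t,z)$ lies in $(t,z)^j$ and vanishes for each $z=c_it$. Hence it equals $F(t,z)$ times an element of $(t,z)^{j-E}$. Write this element as $S_j(t,z)$, with a form $S_j(X,Y)$ of degree $j-E$. The form $\Theta_j-FS_j$ vanishes at $(X,Y)=(t,z)$, so by Gauss's lemma it is $zX-tY$ times a form. Summing over $j$ yields (10.2), and the claim follows.

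(b) By (a), conditions (10.2) and (10.3) can be met exactly when
$$U=v^0+(Z-\alpha X'-\beta Y')v_1^0\in\mathbb C[[X',Y',Z]]$$
lies in the ideal $(Y'-tX',\,Z-\lambda X')$ of $C$. This means $U(X',tX',\lambda X')=0$. Looking at homogeneous parts, it means $U\in(\Phi)$, where $\Phi$ is the irreducible form with $\Phi(1,t,\lambda)=0$.

Each of the $E$ independent square roots occurs in $\lambda$ with a nonzero coefficient. So $\lambda$ has $2^E$ conjugates over $\mathbb C(t)$, and $\deg\Phi\ge2^E$. The allowed $v^0$ are the multiples of
$$F'=\Phi(X',Y',\alpha X'+\beta Y').$$
A general line meets the curve $\Phi=0$ transversally and away from $X'Y'=0$. Thus $F'$ is simple for suitable integers $\alpha,\beta$. ∎

*Proof of Theorem 5.2.* We construct systems $\Sigma_k$ whose first variables are $\xi=(\xi_1,\dots,\xi_k),X,Y$, and whose scopes all contain these. Two unknowns $u,v\in\mathbb C[[\xi,X,Y]]$ will take exactly the values
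$$(u,v)\in\big(\mathfrak b+(\mu)\big)\times\big(\mathfrak b+(\mu F)\big).\tag{10.5}$$
Here $F$ is simple of degree $E\ge\exp_k(2)$, the ideal $\mathfrak b$ is generated by monomials in $\xi$, and $\mu\notin\mathfrak b$ is a monomial in $\xi$ with all $\xi_i\mu\in\mathfrak b$. For $k=0$ take $\mathfrak b=0$, $\mu=1$ and the single equation $v=(Y^2-X^2)v'$.

Given $\Sigma_k$, order the variables as
$$\xi,\ X,\ X',\ Y',\ Z,\ t,\ Y,\ w,\ \tau,$$
followed by the remaining variables of $\Sigma_k$. Add all new variables to all scopes of $\Sigma_k$. They are parameters for its equations, so its distinguished pair $(u_{\rm old},v_{\rm old})$ now ranges over the extensions of the ideals (10.5).

Introduce the unknowns $y_1,\dots,y_{15}$ of Lemma 10.1, with $\xi$ added to their scopes, and the two equations
$$u_{\rm old}=\sum_i\tau^iy_i,\qquad v_{\rm old}=\sum_j\tau^jL_j(y).$$
The $y_i$ are free of $\tau$. So the first equation says that $y_i\equiv\mu\bar y_i$ modulo $\mathfrak b$, with $\bar y_i$ free of $\xi$. The second then says that $L_j(\bar y)\in(F)$. By Lemma 10.1, the new pair $(u,v)$ is described by (10.5) with the data
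$$\xi'=(\xi,X),\qquad\mathfrak b'=\mathfrak b+(\mu X^E),\qquad\mu'=\mu X^{E-1},\qquad F'.$$
This defines $\Sigma_{k+1}$. Each step adds a fixed number of variables, unknowns and equations.

In $\Sigma_{k+4}$, the values of $u$ form a monomial ideal with a minimal generator $\mu$ of degree at least $\exp_{k+3}(2)-1$. The $u$-entries of any generating family generate the extension of this ideal to all variables. If the family has a code of size $\sigma$, Proposition 3.2 gives
$$\deg\mu\le2\sigma^{2^\sigma}<\exp_3(\sigma).$$
Hence $\sigma\ge\exp_k(2)$. ∎

## 11. Example

For $F=Y^2-X^2$, Lemma 10.1 produces
$$\lambda=\tfrac12\big(\sqrt{1+t}-\sqrt{1-t}\big),\qquad\Phi=4Z^4-4X'^2Z^2+X'^2Y'^2.$$
The series $\lambda$ describes a smooth curve germ, and its degree $4$ is a global invariant. The substitution $(X',tX',\lambda X')$ turns this degree into the multiplicity of a cone at the origin. A plane section of the cone consists of four lines. The next step sums four square roots and yields at least $16$ lines, and the step after it at least $65536$.

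This cannot happen in a division. There the order $e$ of each Weierstrass polynomial is at most the number of vectors in the Rees basis, however large the degrees of the series have become.
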